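\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sqgr}{$SU(\infty)$-QGR}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}

\begin{document}
\begin{center}
{\Large\bf Einstein Gravity and 3+1 Dimensions\\ from a Large-$N$ Formulation of \sqgr}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In \sqgr\ gravity is a Yang--Mills field, and the metric measures the distinguishability of neighbouring quantum states. Ziaeepour has argued that the classical limit of this model is Einstein gravity in 3+1 dimensions. Here we give an $SU(N)$ formulation in which the Yang--Mills Lagrangian is evaluated in the state of the subsystem, and we derive both conclusions from its field equations. With the dimension $d$ left free, solutions whose geometry stays bounded as $N\to\infty$ exist only for $d=4$. They satisfy the full Lorentzian Einstein equation, with explicit Newton and cosmological constants, up to an error of order $1/N$. This rate is optimal. Conversely, every Einstein spacetime with a time function is a limit of approximate solutions. For analytic vacuum metrics the approximation extends locally to every order in $1/N$. The gauge group is compact, no condition is imposed on torsion, and no counterterm is tuned. We also show that the limit theorem fails if the expectation value is replaced by the unweighted trace.
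\end{abstract}

\tableofcontents

\section{Introduction and results}

A model in which spacetime is built from quantum states has to explain why the resulting geometry obeys the Einstein equation, and why it has four dimensions. The model \sqgr\ \cite{Z0,Z1} proposes answers to both questions. Its gravitational action is a Yang--Mills functional on the parameter space of the states, and its line element comes from their fidelity. The central dynamical claim of \cite{Z1} is that, in the classical limit,
\begin{equation}
\int \tr (F_{\mu\nu}F^{\mu\nu})\ \longrightarrow\ \text{const}\times\int R^{(4)} . \label{claim}
\end{equation}
The argument identifies a two-dimensional Yang--Mills action with an Euler characteristic and then sums sectional curvatures. The model has since been developed in \cite{Z2,Z3,Z4}. To our knowledge, three points have remained open:
\begin{itemize}
\item At fixed gauge field, the left side of (\ref{claim}) is Weyl invariant and the right side is not. A derivation must therefore use the dependence of the metric on the gauge field.
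\item Relation (\ref{claim}) does not say what happens to solutions of the field equations. It gives neither the Newton constant nor the size of the error.
\item The dimension $3+1$ is obtained by counting parameters. It has not been derived from the dynamics.
\end{itemize}

Outside this model, it has long been known that a Yang--Mills action for the de Sitter group contains an Einstein--Hilbert term when part of the connection is used as a tetrad \cite{Townsend,MP}. That mechanism does not transfer directly to \sqgr. It uses a noncompact group with an indefinite Killing form, and it produces a cosmological constant at the same scale as the curvature-squared corrections.

In this work we settle the three points for an explicit finite-rank formulation of the model. We combine the tetrad mechanism with Barbero's real relation between Riemannian and Lorentzian actions \cite{Barbero}, and we control the limit $N\to\infty$ of the field equations. Section \ref{sec:model} defines the formulation and lists what it adds to \cite{Z1}. Section \ref{sec:limit} states the results, and Section \ref{sec:comp} compares them with other approaches. Section \ref{sec:out} gives an outline. The proofs are in the appendices.

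\subsection{Summary of results}

\paragraph{Dimension of spacetime:} The Lagrangian contains a constant proportional to $N(d-1)(d-4)$. For $d\neq4$ it excludes solutions of bounded geometry at large $N$. For $d=4$ it vanishes, because the field strength has equally many electric and magnetic components.

\paragraph{Einstein equation:} For $d=4$, the field equations force torsion and the other non-metric couplings to disappear. The Einstein equation holds up to $O(1/N)$ (Theorem \ref{main}).

\paragraph{Completeness of the limit:} Every Einstein spacetime with a time function is obtained from approximate solutions. For analytic vacuum metrics there is no local obstruction at any order in $1/N$ (Theorem \ref{converse}).

\paragraph{Sharpness:} Exact de Sitter solutions show that the error is of order $1/N$ and no smaller (Proposition \ref{ds}). With the unweighted trace, Theorem \ref{main} is false (Proposition \ref{fail}).

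\section{A brief review of \sqgr\ and its finite-rank formulation}\label{sec:model}

\subsection{State, gauge field and clock}

In \cite{Z1} a subsystem has a density matrix that depends on continuous parameters, one of which is read from a clock. The state is mixed, because the clock and a reference subsystem have been traced out.

Let the parameter space $\cM$ be an oriented manifold of dimension $d\ge2$. Our fields are:
\begin{itemize}
\item an $SU(N)$ connection $D$, with anti-Hermitian curvature $F_{\mu\nu}=[D_\mu,D_\nu]$;
\item a pure state $P=|\psi\rangle\langle\psi|$;
\item a clock function $\tau$ with $d\tau\neq0$;
\item matter fields $\Phi$, which include the gauge fields of any internal symmetry.
\end{itemize}
The state of the subsystem is
\begin{equation}
\rho=pP+\frac{1-p}{N}\,\mathbf 1,\qquad 0<p<1 . \label{rho}
\end{equation}
Up to the range of $p$, this is the most general state with the same symmetry as $P$.

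\subsection{Relation to classical geometry}

The line element of \cite{Z1} is $ds^2=\frac12|\tr[\sqrt\rho,\hat H]^2|\,dt^2$, where $\hat H$ generates the displacement. When the generator is the gauge potential, this is $\frac12\tr(D\sqrt\rho\,)^2$. For the state (\ref{rho}) it is a constant multiple of
\begin{equation}
\gamma_{\mu\nu}=\frac{\ell^2}{2}\tr(D_\mu P\,D_\nu P),\qquad \ell^2=\frac{L^2}{N}, \label{gamma}
\end{equation}
where $L$ is a fixed length. This is the gauge-covariant form of the Fubini--Study metric \cite{PV}. We consider configurations for which it is positive definite, and we put
\begin{equation}
\nu=\frac{d\tau}{|d\tau|_\gamma},\qquad \eta=\gamma-2\,\nu\otimes\nu,\qquad g=\gamma-\tfrac43\,\nu\otimes\nu . \label{metrics}
\end{equation}
The Lorentzian metric $\eta$ of the parameter space measures durations and distances by the same fidelity. It has the same volume element as $\gamma$. The Lorentzian metric $g$ will turn out to be the one that obeys the Einstein equation. Later versions of the model also distinguish the metric of the parameter space from an effective metric \cite{Z3,Z4}.

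\subsection{Evolution}

With indices raised by $\eta$, the action is
\begin{equation}
S_N=\int\Big[\frac1{4\lambda}\tr(\rho\,F_{\mu\nu}F^{\mu\nu})-\frac{\mu_0}{2N}\tr(D_\mu\rho\,D^\mu\rho)\Big]dv_\eta+S_{\rm m}[g,\Phi]. \label{action}
\end{equation}
The constants $\lambda>0$, $\mu_0\in\mathbb R$, $p$ and $L$ do not depend on $N$. The metrics are composite, and $D,P,\tau,\Phi$ are varied freely with compact support.

The first two terms correspond to the gauge term and the scalar state term of \cite{Z1}. The following choices are ours, and they are not consequences of the axioms of that paper:
\begin{enumerate}
\item $SU(\infty)$ means the limit of $SU(N)$ with the scaling (\ref{gamma}). This is the scaling that keeps the Newton constant finite.
\item The Yang--Mills Lagrangian is an expectation value in the state (\ref{rho}). The unweighted trace of \cite{Z1} is the excluded case $p=0$.
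\item The signature is introduced through the clock, as in (\ref{metrics}), and matter couples to $g$.
\end{enumerate}

\section{Classical limit}\label{sec:limit}

\subsection{Decomposition of the action}

Indices $a,b,c,f$ refer to a $\gamma$-orthonormal frame whose direction $0$ is $\nu$, and $i,j,k$ are spatial. Thus $\eta=\operatorname{diag}(s_a)$, with $s_0=-1$ and $s_i=1$. Hermitian products are antilinear in their first argument, and operators carry the Hilbert--Schmidt product. For two-index tensors we use the indefinite form
\[
(X,X')=\sum_{a,b}s_as_b\re\langle X_{ab},X'_{ab}\rangle .
\]

The state defines the bundle $W=\operatorname{Hom}(\mathbb C\psi,\psi^\perp)$ of rank $N-1$. The diagonal blocks of $D$ give a unitary connection $\nabla$ on $W$. We call its curvature $\Omega$ and write $\tr\Omega=i\varphi$. The off-diagonal block of $D$ is $e/\ell$, where $e$ is a $W$-valued one-form. Locally, and up to gauge, $(D,P)$ is equivalent to an unconstrained pair $(e,\nabla)$.

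Extend $\nabla$ to tensors by the Levi-Civita connection of $\gamma$, and define
\begin{gather*}
H_{ab}=\langle e_a,e_b\rangle=\gamma_{ab}+i\beta_{ab},\qquad Z_{ab}=\nabla_ae_b,\\
T_{ab}=Z_{ab}-Z_{ba},\qquad C_{abc}=\re\langle e_b,Z_{ac}\rangle=-C_{acb}.
\end{gather*}
Here $\beta$ is a real two-form and $T$ is the torsion. We also need
\begin{gather*}
\cS=\eta^{ac}\eta^{bf}R_{abcf}(\gamma),\qquad J(Z)=-2\,\nabla_a(\eta^{ac}\eta^{bf})\,C_{bcf},\\
Q(Z,Y)=\sum_{a,b}s_as_b\re\big(\langle Z_{ab},Y_{ba}\rangle-\langle Z_{aa},Y_{bb}\rangle\big),
\end{gather*}
and the constants
\[
q=\frac p{1-p},\qquad m=1+\frac{qN}2,\qquad m'=\frac{qN+3/2}{\ell^2},\qquad \Lambda=\frac{(d-2)\lambda\mu_0p^2}{2(1-p)} .
\]
Note that $m$ grows like $N$ and $m'$ like $N^2$.

\begin{proposition}\label{decomp}
Up to a boundary term, $S_N=\frac{1-p}{\lambda L^2}\int\cL\,dv_\gamma+S_{\rm m}$, where
\begin{equation}
\begin{split}
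\cL={}&-\frac{(d-1)(d-4)}{2\ell^2}+\cS-2\Lambda+J(Z)+Q(Z,Z)-\frac m2(T,T)-m'(\beta,\beta)\\
&-q(\beta,\varphi)-\frac{\ell^2}4(\Omega,\Omega)+\frac{\ell^2(1-q)}{4N}(\varphi,\varphi).
\end{split}\label{L}
\end{equation}
Again up to a boundary term,
\begin{equation}
\int(\cS-2\Lambda)\,dv_\gamma=\sqrt3\int\big(R(g)-2\Lambda\big)\,dv_g . \label{EH}
\end{equation}
\end{proposition}

Both identities are exact and hold off shell. Their proof in Appendix \ref{A} also gives a precise form of (\ref{claim}). If $d=4$ and $Z=\beta=\varphi=0$, then up to a boundary term
\[
\int\tr(F_{\mu\nu}F^{\mu\nu})\,dv_\eta=\frac{4\sqrt3}{\ell^2}\int R(g)\,dv_g-\int(\Omega,\Omega)\,dv_\eta .
\]
The quantity $\cS$ is a sum of sectional curvatures, as anticipated in \cite{Z1}. The planes that contain the clock direction enter with a minus sign. It remains to show that the dynamics removes the other terms of (\ref{L}).

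\subsection{Regular configurations}

Consider a sequence of configurations on $\cM$ with $N\to\infty$. We write $X=O(N^{-r})$ if $N^rX$ and each of its derivatives are bounded, uniformly in $N$, on compact subsets of fixed charts. Derivatives are gauge covariant on $W$. The sequence is \emph{regular} if:
\begin{itemize}
\item $e$, $\Omega$, $\varphi$, $\tau$ and the matter stress tensor $\Theta_{\mu\nu}$ are $O(1)$;
\item the Hermitian matrix $H$ and the length of $d\tau$ are locally bounded below by positive constants.
\end{itemize}
This says that the fields are nondegenerate and vary on scales much longer than $\ell$. It does not require $T$, $Z$ or $\beta$ to be small.

The sequence \emph{solves the field equations to order $r$} if the Euler--Lagrange expressions of $S_N$ with respect to $e$, $\nabla$, $\tau$ and $\Phi$ are $O(N^{-r})$. Exact solutions do so for every $r$.

\subsection{Dimension and Einstein equation}

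\begin{theorem}\label{main}
Suppose that a regular sequence solves the field equations to order $1$. Then $d=4$,
\[
Z=O(N^{-1}),\qquad \beta=O(N^{-2}),
\]
and the metrics $g$ satisfy
\begin{equation}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi G\,\Theta_{\mu\nu}+O(N^{-1}), \label{einstein}
\end{equation}
with
\[
G=\frac{\lambda L^2}{16\sqrt3\,\pi(1-p)},\qquad \Lambda=\frac{\lambda\mu_0p^2}{1-p}.
\]
A subsequence of $(g,\Theta)$ converges smoothly on compact sets to an exact solution of the Einstein equation.
\end{theorem}

The proof is in Appendix \ref{B}. In particular, the Yang--Mills term alone gives the vacuum Einstein equation with $\Lambda=0$.

In \cite{Z1} the classical limit is characterized by the impossibility of detecting the field strength. Here a version of this property is a consequence of the field equations. By (\ref{blocks}) below, $F$ has size $N$, whereas $F\psi=O(N^{-1/2})$.

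\subsection{Realization of Einstein metrics}

\begin{theorem}\label{converse}
Let $d=4$, and let $G$ and $\Lambda$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(a)] Let $(g_0,\Phi)$ be a smooth solution of the Einstein and matter equations, and let $\tau$ have timelike gradient. There is a regular sequence with $g=g_0$ that solves the field equations to order $1$.
\item[(b)] Let $g_0$ be an analytic Lorentzian metric with $R_{\mu\nu}=\Lambda (g_0)_{\mu\nu}$, and let there be no matter. For every $r$, every point has a neighbourhood carrying a regular sequence that solves the field equations to order $r$ and has $g=g_0+O(N^{-1})$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{C}. In vacuum, Theorems \ref{main} and \ref{converse}(a) identify the set of limits of regular order-one solutions: it is exactly the set of Einstein metrics that admit a time function with timelike gradient. Part (b) matters because the clock drops out of (\ref{EH}). Its equation first appears at order $1/N$, where it could have imposed further conditions on $g_0$.

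\subsection{Corrections at finite $N$ and role of the state}

\begin{proposition}\label{ds}
Let $d=4$ and let there be no matter. If $\Lambda=0$, Minkowski space is an exact solution for every $N\ge5$. If $\Lambda>0$, there is a regular sequence of exact solutions in which $g$ is a de Sitter metric with cosmological constant
\[
\Lambda_N=\Lambda\Big[1-\frac1N\Big(\frac{16}{3q}+\frac{L^2\Lambda}9\Big)+O(N^{-2})\Big].
\]
Hence the rate in (\ref{einstein}) cannot be improved.
\end{proposition}

\begin{proposition}\label{fail}
Let $d=4$ and $p=0$, with no matter and with $\gamma$ still defined by (\ref{gamma}). For every smooth positive function $n(x^1,x^2,x^3)$, there is a regular sequence that solves the field equations to order $1$ and has
\[
g=-\tfrac13n^2d\tau^2+n^{-2}\delta_{ij}dx^idx^j .
\]
Here $\Lambda=0$, but $g$ is Ricci flat only if $n$ is constant.
\end{proposition}

Both propositions are proved in Appendix \ref{D}. The second shows that, with the unweighted trace, the leading-order equations leave the Newtonian potential arbitrary. Any fixed $p\in(0,1)$ removes this freedom.

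\section{Comparison with other approaches}\label{sec:comp}

\subsection{Later work on \sqgr}

In \cite{Z4} the metric of the parameter space is varied as an independent field. The result is a constraint on a sum of stress tensors, which is read as the Einstein equation after the substitution (\ref{claim}). Here the metric is varied only through the state, the gauge field and the clock, and no substitution is made. We do not use the correspondence between $SU(\infty)$ and area-preserving diffeomorphisms.

\subsection{Gauge theories of de Sitter type}

The extraction of the Einstein--Hilbert term from the square of $\Omega-e\wedge e/\ell^2$ goes back to MacDowell and Mansouri \cite{MM} and Townsend \cite{Townsend}. Stelle and West \cite{SW} wrote the tetrad as the covariant derivative of a symmetry-breaking field. Proposition \ref{decomp} rests on these ideas. Euclidean versions, including the group $SO(5)$, appear in \cite{Sobreiro}. Complex tetrads with Hermitian metrics appear in \cite{CM}.

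The closest recent work is that of Mistretta and Prokopec \cite{MP}. They use the ordinary $SO(1,4)$ Yang--Mills action with a composite metric and recover general relativity in its torsionless low-energy sector. In our notation they find $\Lambda=3/\ell^2$, and they point out a kinetic instability caused by the indefinite Killing form. In (\ref{action}) the internal product is positive, the term of order $\ell^{-2}$ cancels, and the suppression of torsion is proved.

\subsection{Clock fields and the dimension of spacetime}

Identity (\ref{EH}) is a case of Barbero's two-parameter action \cite{Barbero}. Other constructions of Lorentzian dynamics from Euclidean data and a clock include the scalar-tensor theory of Mukohyama and Uzan \cite{MU}, and the $Spin(4)$ gauge theory of Koivisto, Zheng and Zlosnik \cite{KZZ}. In those works a term linear in curvature is part of the starting action. Here Barbero's combination is produced by the Yang--Mills term. The two-derivative corrections at finite $N$ are of the khronometric type \cite{BPS}; see (\ref{khrono}).

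Carlini and Greensite \cite{CG} also single out four dimensions through the cancellation of a cosmological term. Their mechanism is different and uses a one-loop potential for the signature. Ours depends on measuring time and distance with the same $\ell$. If $\eta^{00}=s$ in place of $-1$, the factor $(d-1)(d-4)$ becomes $(d-1)(d-2+2s)$. It also depends on the absence of a counterterm that grows with $N$.

\section{Outline}\label{sec:out}

For the action (\ref{action}), a regular large-$N$ limit exists only in four dimensions, and that limit is general relativity. The following questions are not settled here:
\begin{itemize}
\item Theorem \ref{converse} constructs approximate solutions. The only exact solutions we construct are those of Proposition \ref{ds}.
\item Regularity is a hypothesis. We have not studied stability against perturbations at the scale $\ell$.
\item We treat stationary points of the action. Loop corrections could spoil the cancellation of the constant in (\ref{L}).
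\item The limiting speed of $\eta$ is $\sqrt3$ times that of $g$. The coupling of matter to $g$ is assumed, and the vacuum results do not depend on it.
\end{itemize}

\appendix

\section{Decomposition of the Yang--Mills action}\label{A}

Let $f_{ab}$ be the curvature of the line $\mathbb C\psi$. With respect to $\mathbb C\psi\oplus\psi^\perp$,
\begin{equation}
F_{ab}=f_{ab}\mathbf 1+
\begin{pmatrix}
-2i\beta_{ab}/\ell^2 & -T_{ab}^\dagger/\ell\\[2pt]
T_{ab}/\ell & \Omega_{ab}-E_{ab}/\ell^2
\end{pmatrix},
\qquad E_{ab}=e_ae_b^\dagger-e_be_a^\dagger . \label{blocks}
\end{equation}
The condition $\tr F=0$ gives $f=-i\varphi/N$. For fixed $a\ne b$,
\[
|E_{ab}|^2=2-2\re H_{ab}^2=2+2\beta_{ab}^2,\qquad
\re\langle\Omega_{ab},E_{ab}\rangle=2\re\langle e_a,\Omega_{ab}e_b\rangle .
\]
Since $|F-f\mathbf 1|^2=|F|^2+N|f|^2$, we obtain
\begin{align*}
|F_{ab}|^2&=\frac{2+6\beta_{ab}^2}{\ell^4}+\frac{2|T_{ab}|^2-4\re\langle e_a,\Omega_{ab}e_b\rangle}{\ell^2}+|\Omega_{ab}|^2-\frac{\varphi_{ab}^2}N,\\
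|F_{ab}\psi|^2&=\Big(\frac{2\beta_{ab}}{\ell^2}+\frac{\varphi_{ab}}N\Big)^2+\frac{|T_{ab}|^2}{\ell^2}.
\end{align*}
The first term of (\ref{action}) contributes $-\frac{\ell^2}4[(F,F)+qN(F\psi,F\psi)]$ to $\cL$. Its constant part is determined by
\[
\sum_{a\neq b}s_as_b=(d-2)^2-d=(d-1)(d-4).
\]
The second term of (\ref{action}) contributes $-2\Lambda$, because $\tr(D_\mu\rho D^\mu\rho)=2p^2(d-2)/\ell^2$.

It remains to treat the term linear in $\Omega$. The Ricci identity for $e$ gives
\[
\re\langle e_c,\Omega_{ab}e_f\rangle=R_{cfab}+\nabla_aC_{bcf}-\nabla_bC_{acf}-\re\langle Z_{ac},Z_{bf}\rangle+\re\langle Z_{bc},Z_{af}\rangle .
\]
Contract with $\eta^{ac}\eta^{bf}$ and integrate by parts. The result is $\cS+J(Z)+Q(Z,Z)$, which proves (\ref{L}).

Let $h$ be the induced metric on the level sets of $\tau$. Let $K$ be their second fundamental form with respect to $\gamma$, and put $\theta=\tr K$ and $A=\nabla_\nu\nu$. The Gauss equation and the Ricci identity for $\nu$ give
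\[
\sum_{i,j}R_{ijij}=R(h)+|K|^2-\theta^2,\qquad
\sum_iR_{0i0i}=\theta^2-|K|^2+\operatorname{div}(A-\theta\nu).
\]
Therefore
\begin{equation}
\cS=R(h)+3\big(|K|^2-\theta^2\big)-2\operatorname{div}(A-\theta\nu). \label{ADM}
\end{equation}
The metric $g=h-\frac13\nu\otimes\nu$ has the same shift as $\gamma$, and its lapse is smaller by a factor $\sqrt3$. Its second fundamental form is thus $\sqrt3K$, and $dv_\gamma=\sqrt3\,dv_g$. Up to the divergence, (\ref{ADM}) is the Lorentzian ADM Lagrangian of $g$. This proves (\ref{EH}). \qed

\section{Classical limit of the field equations}\label{B}

\subsection{Variations of the connection}

A variation $\delta\nabla=\alpha$ at fixed $e$ changes $Z$ by $Y_{ab}=\alpha_ae_b$. It changes $T$ by $Y^-_{ab}=Y_{ab}-Y_{ba}$. Since $\alpha_a$ is anti-Hermitian, $Y$ belongs to
\[
\cY=\{Y:\ \langle e_c,Y_{ab}\rangle+\langle Y_{ac},e_b\rangle=0\}.
\]
Every $Y\in\cY$ arises in this way. Regard $e$ and $Y_a$ as maps $\mathbb C^d\to W$, put $e^+=H^{-1}e^\dagger$, and take
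\begin{equation}
\alpha_a=Y_ae^+-(Y_ae^+)^\dagger-ee^+Y_ae^+ . \label{alpha}
\end{equation}
For a regular sequence, the norm and the trace of $\alpha$ are bounded by a multiple of $|Y|$ that is independent of $N$.

An element of $\cY$ is specified by its part $Y^\perp$ orthogonal to the complex span of $e$, together with
\[
\langle e_c,Y_{ab}\rangle=C_{acb}+iS_{acb}.
\]
Here $C$ is antisymmetric and $S$ is symmetric in the last two indices. Let $\cY^-$ and $\cY_0$ be the image and the kernel of $Y\mapsto Y^-$. On $\cY_0$ the tensor $Y^\perp$ is symmetric, $C=0$, and $S$ is totally symmetric. In particular, $J$ vanishes on $\cY_0$.

\begin{lemma}\label{alg}
If $\beta$ is small enough, then:
\begin{enumerate}
\item[(i)] the form $(\cdot,\cdot)$ is nondegenerate on $\cY^-$;
\item[(ii)] for $d=4$, the form $Q$ is nondegenerate on $\cY_0$.
\end{enumerate}
The inverses depend smoothly on $\beta$ and are bounded independently of $N$.
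\end{lemma}

\begin{proof}
The part $Y^\perp$ decouples. On it, each form is a fixed matrix tensored with the identity. The pairs $(C,S)$ range over a fixed finite-dimensional space, on which the forms depend smoothly on $\beta$. It therefore suffices to take $\beta=0$, where $C$ and $S$ also decouple.

(i) The images of $Y^\perp$ and of $C$ are full spaces of vector-valued two-forms. On them the form is diagonal with nonzero entries.

The image of $S$ consists of the tensors $t_{abc}=-t_{bac}$ whose totally antisymmetric part vanishes. Its orthogonal complement consists of the tensors $s_as_b\,\omega_{abc}$, where $\omega$ is a three-form. On this complement the form equals
\[
2\sum_{a<b<c}(s_as_b+s_bs_c+s_cs_a)\,\omega_{abc}^2 .
\]
Each bracket is $3$ or $-1$. The complement is thus nondegenerate, and hence so is the image.

(ii) A null direction in the symmetric $Y^\perp$ sector satisfies $Y_{ab}=\eta_{ab}\eta^{cf}Y_{cf}$. Taking the trace gives $Y=0$.

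For totally symmetric $S$, put $x=S_{000}$, $t=S_{0ii}$, $y_i=S_{00i}$ and $u_k=S_{iik}$. Let $z^\circ$ and $S^\circ$ be the trace-free parts of $S_{0ij}$ and $S_{ijk}$. Then
\begin{align*}
Q&=x^2-|y|^2-\tfrac13t^2-|z^\circ|^2+\tfrac35|u|^2+|S^\circ|^2-(t-x)^2-|u-y|^2\\
&=\big(2xt-\tfrac43t^2\big)+\big(-2|y|^2+2\,y\cdot u-\tfrac25|u|^2\big)-|z^\circ|^2+|S^\circ|^2 .
\end{align*}
The two $2\times2$ blocks have determinants $-1$ and $-1/5$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Our $O(\cdot)$ estimates include all derivatives, so they survive integration by parts. Regularity gives $Z,T,\beta=O(1)$. The variations used below depend on their test tensors through differential operators with $O(1)$ coefficients. The residuals of the field equations therefore contribute $O(N^{-1})$ in each step.

\paragraph{Step 1: the two-form $\beta$.}
For a real two-form $\zeta$, take $\delta e=\frac i2eH^{-1}\zeta$ and $\alpha=0$. Then $\delta H=i\zeta$. Thus $\delta\beta=\zeta$, and all three metrics are unchanged. From (\ref{L}),
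\begin{equation}
m'\beta=m\,\mathcal DT+O(1), \label{beq}
\end{equation}
where $\mathcal D$ is a first-order linear operator with $O(1)$ coefficients. Hence $\beta=O(N^{-1})$, and Lemma \ref{alg} applies for large $N$.

\paragraph{Step 2: torsion.}
Take $\delta e=0$ and $\alpha$ as in (\ref{alpha}). The terms in the second line of (\ref{L}) contribute $O(N^{-1})$, by Step 1. As an identity of linear functionals of $Y\in\cY$,
\begin{equation}
J(Y)+2Q(Z,Y)-m(T,Y^-)=O(N^{-1}). \label{Zeq}
\end{equation}
Differentiating $H$ gives $e^\dagger Z_a+Z_a^\dagger e=i\nabla_a\beta$. Therefore
\[
Z'_a=Z_a-\tfrac i2eH^{-1}\nabla_a\beta
\]
belongs to $\cY$, and $Z-Z'=O(N^{-1})$. Equation (\ref{Zeq}) now gives $m(Z'^-,Y^-)=O(1)$. By Lemma \ref{alg}(i), $Z'^-=O(N^{-1})$. Hence $T=O(N^{-1})$, and (\ref{beq}) improves to $\beta=O(N^{-2})$.

\paragraph{Step 3: the dimension.}
Take $\delta e=\phi\,e$ and $\alpha=0$, where $\phi$ is a real function. The volume element changes by $d\,\phi\,dv_\gamma$. Since $mT$ and $m'\beta$ are $O(1)$, every term of the action except the first term of (\ref{L}) contributes $O(1)$. Thus
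\[
\frac{d(d-1)(d-4)N}{2L^2}=O(1),
\]
which forces $d=4$.

\paragraph{Step 4: the rest of $Z$.}
Since $Z'^-=O(N^{-1})$, we can write $Z=Z_0+O(N^{-1})$ with $Z_0\in\cY_0$. For $Y\in\cY_0$, both $J(Y)$ and $Y^-$ vanish. Then (\ref{Zeq}) reads $Q(Z_0,Y)=O(N^{-1})$. Lemma \ref{alg}(ii) gives $Z=O(N^{-1})$.

\paragraph{Step 5: the metric.}
For a symmetric tensor $\sigma$, take
\[
\delta e_b=\tfrac12e_c\sigma_{cb},\qquad \alpha_a=w_{acb}\,e_ce_b^\dagger,\qquad
w_{acb}=\tfrac12(\nabla_b\sigma_{ac}-\nabla_c\sigma_{ab}),
\]
with repeated indices summed. Then $\delta\gamma=\sigma$ and $\delta\beta=\frac12(\sigma\beta+\beta\sigma)$. The variation of the Christoffel symbols satisfies $\frac12\nabla_a\sigma_{cb}-\delta\Gamma^c_{ab}=-w_{acb}$. Consequently
\[
\delta Z_{ab}=\tfrac12Z_{ac}\sigma_{cb}+i\,e_cw_{acf}\beta_{fb}.
\]
Thus $\delta Z$ has coefficients $O(N^{-1})$, and $\delta\beta$ has coefficients $O(N^{-2})$.

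The variations of $J(Z)$, $m(T,T)$ and $\ell^2(\Omega,\Omega)$ are therefore $O(N^{-1})$. Those of $Q(Z,Z)$, $m'(\beta,\beta)$ and the two terms containing $\varphi$ are $O(N^{-2})$. Only $\cS-2\Lambda$ and the matter action remain.

At fixed $\tau$, the map $\gamma\mapsto g$ is invertible: it keeps $h$ and the shift and rescales the lapse. Hence $\delta g$ is arbitrary. By (\ref{EH}) we obtain (\ref{einstein}), with $(16\pi G)^{-1}=\sqrt3(1-p)/(\lambda L^2)$. The last assertion of the theorem follows from the Arzel\`a--Ascoli theorem. \qed

\section{Construction of solutions}\label{C}

\subsection{Real configurations}

Let $d=4$ and $W=(T\cM\otimes\mathbb C)\oplus\mathbb C^{N-5}$, with the Hermitian product induced by $\gamma$. Let $e$ be the inclusion of $T\cM$. Let $\nabla$ be a real metric connection on the first summand and trivial on the second. Such a configuration is specified by $(\gamma,\tau,C)$, and it has $\beta=\varphi=0$ and $Z_{ab}=e_cC_{acb}$.

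Complex conjugation and constant $O(N-5)$ rotations preserve the action and fix the configuration. The Euler--Lagrange expressions are therefore real and supported in the tangent block. It follows that it suffices to vary within this class, as in the principle of symmetric criticality \cite{Palais}.

Put $\epsilon=1/N$ and $C=\epsilon c$, and let $t=T/\epsilon$ be the torsion built from $c$. Use $(g,\tau,c)$ as variables. Then $I=\int\cL\,dv_\gamma$ is a polynomial $I_0+\epsilon I_1+\cdots$ in $\epsilon$, with
\[
I_0=\sqrt3\int(R(g)-2\Lambda)\,dv_g,\qquad
I_1=\int\Big[J(c)-\frac q4(t,t)-\frac{L^2}4(\mathrm{Riem}_\gamma,\mathrm{Riem}_\gamma)\Big]dv_\gamma .
\]
Define
\[
\mathcal E_g=\frac{\delta I}{\delta g},\qquad
\mathcal E_c=\frac1\epsilon\frac{\delta I}{\delta c}=\frac{\delta I}{\delta C},\qquad
\mathcal E_\tau=\frac1\epsilon\frac{\delta I}{\delta\tau}.
\]
All three are polynomials in $\epsilon$. If matter is present, its stress tensor is included in $\mathcal E_g$. The Euler--Lagrange expressions for $e,\nabla,\tau$ are obtained from these by differential operators with $O(1)$ coefficients.

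At $\epsilon=0$, the equation $\mathcal E_c=0$ is linear and algebraic in $c$. It has a unique solution $c_0(g,\tau)$, because $c\mapsto t$ is bijective and $(t,t)$ is nondegenerate. For the fields $(g_0,\tau,c_0,\Phi)$, the quantities $\mathcal E_g$, $\mathcal E_c$ and $\epsilon\mathcal E_\tau$ are all $O(\epsilon)$. This proves Theorem \ref{converse}(a).

\subsection{Proof of Theorem \ref{converse}(b)}

\paragraph{The clock at leading order.}
Substitute $g=g_0$ and $c=c_0(g_0,\tau)$ in $I_1$. The resulting Lagrangian is quadratic in the third derivatives of $\tau$, which occur only in $\mathrm{Riem}_\gamma$. Its Euler--Lagrange equation is quasilinear and of sixth order.

To find the symbol, note that $\gamma=g+\frac43\nu\otimes\nu$. A variation of $\tau$ with covector $\xi=(\xi_0,\xi_\perp)$ changes $\gamma$ by a nonzero multiple of $\nu\otimes\xi_\perp+\xi_\perp\otimes\nu$. Choose direction $1$ along $\xi_\perp$. At top order the only independent curvature component that changes is $R_{0101}$, by a nonzero multiple of $\xi_0|\xi_\perp|^2$. The principal symbol is therefore a nonzero multiple of
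\[
\xi_0^2\,|\xi_\perp|^4 .
\]

Choose analytic coordinates in which $x^0=0$ is a spacelike hypersurface through the given point. Choose analytic Cauchy data for which $d\tau$ is timelike and not parallel to $dx^0$. For $\xi=dx^0$ both $\xi_0$ and $\xi_\perp$ are then nonzero, so the hypersurface is noncharacteristic. The Cauchy--Kovalevskaya theorem gives a local analytic solution $\tau_0$.

\paragraph{Higher orders.}
Suppose that polynomials in $\epsilon$ of degree $j-1$, with analytic coefficients, solve $\mathcal E_g=\mathcal E_c=\mathcal E_\tau=0$ modulo $\epsilon^j$. Diffeomorphism invariance expresses $\operatorname{div}_g\mathcal E_g$ as $\epsilon$ times a linear differential expression in $\mathcal E_c$ and $\mathcal E_\tau$. The coefficient of $\epsilon^j$ in $\mathcal E_g$ is therefore divergence free with respect to $g_0$.

Add a correction $\epsilon^j(g_j,\tau_j,c_j)$. Since $I_0$ depends only on $g$, the equation for $g_j$ is the linearized Einstein equation with this divergence-free source. It has a local analytic solution, by the following standard argument.

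On $x^0=0$, take the variation of the induced metric to be conformal. Take the variation of the second fundamental form to be the trace-free symmetrized derivative of a vector field. The linearized constraints become a determined second-order elliptic system, which Cauchy--Kovalevskaya solves locally. Complete the data so that the linearized harmonic gauge vector vanishes initially, and solve the reduced wave equation. The constraints make the normal derivative of the gauge vector vanish initially. Because the source is divergence free, the gauge vector obeys a homogeneous wave equation. It therefore vanishes, and $g_j$ solves the unreduced equation.

With $g_j$ known, the equation $\mathcal E_c=0$ determines $c_j$ algebraically in terms of $\tau_j$. The remaining equation for $\tau_j$ is the linearized clock equation with a known analytic source. Its symbol was computed above, so Cauchy--Kovalevskaya applies again. This completes the induction, and finitely many steps give any prescribed order $r$. \qed

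\section{Corrections to the Einstein equation}\label{D}

\subsection{Proof of Proposition \ref{ds}}

Take a real configuration with $\gamma=n^2d\tau^2+r^2\delta_{ij}dx^idx^j$. In the associated orthonormal frame, take the connection forms $\omega^i{}_0=u\,dx^i$ and $\omega^i{}_j=0$. Here $n,r,u$ depend only on $\tau$. These are all the real configurations that are invariant under spatial translations, rotations and reflections. By symmetry it suffices to vary $n,r,u$, with the spatial integral taken over a torus.

Put $\chi=\dot r/(nr)$, $k=u/r$ and $y=\dot u/(nr)$. The sectional curvatures of $\nabla$ are $-k^2$ on spatial planes and $-y$ on mixed planes, and $(T,T)=-6(k-\chi)^2$. The reduced Lagrangian is
\[
nr^3\big[-6k^2+6y+3m(k-\chi)^2-3\ell^2(k^4-y^2)-2\Lambda\big].
\]
If $\Lambda=0$, then $n=r=1$, $u=0$ is a critical point.

Now let $\Lambda>0$. Look for solutions with $n=1$ and constant $\chi$ and $k$, so that $y=k\chi$. The equations for $u$ and $n$ are
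\begin{gather*}
m(k-\chi)=2(k+\chi)+2\ell^2k(k^2+\chi^2),\\
3m(k^2-\chi^2)-6k^2-3\ell^2k^2(k^2+\chi^2)=2\Lambda .
\end{gather*}
When $\chi\ne0$, the equations for $r$ and $\tau$ follow from reparametrization invariance. Use the first equation to remove $m$ from the second:
\[
6\chi^2+12k\chi+3\ell^2k(k+2\chi)(k^2+\chi^2)=2\Lambda .
\]
Divide the first equation by $m$. At $1/m=\ell^2=0$ the system has the nondegenerate solution $k=\chi=\sqrt\Lambda/3$. The implicit function theorem gives an exact solution for all large $N$, with
\[
k=\chi\Big(1+\frac4m+O(N^{-2})\Big),\qquad
\Lambda=9\chi^2\Big(1+\frac8{3m}+\ell^2\chi^2+O(N^{-2})\Big).
\]
The Hubble rate of $g$ is $\sqrt3\chi$, so $\Lambda_N=9\chi^2$. Substituting $m$ and $\ell$ gives the stated expansion. \qed

\subsection{Two-derivative terms and proof of Proposition \ref{fail}}

Consider real configurations, and omit for the moment the term $\ell^2(\Omega,\Omega)$. From $\nabla_a\nu_b=K_{ab}+\nu_aA_b$ we get
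\[
J=4\big(K_{ij}C_{ij0}-\theta\,C_{ii0}+A_jC_{iji}\big).
\]
Only the scalar, polar vector and symmetric tensor parts of $C$ under $O(3)$ are sourced or mix with sourced parts. They are
\[
C_{ij0}=x_{ij}=x_{ji},\qquad C_{0i0}=w_i,\qquad C_{ijk}=v_j\delta_{ik}-v_k\delta_{ij}.
\]
The other parts are stationary at zero. For the displayed parts,
\begin{gather*}
J=4(K\cdot x-\theta\tr x)+8A\cdot v,\qquad (T,T)=4|v|^2-2|w|^2-2|x|^2,\\
Q=|x|^2-(\tr x)^2-2|v|^2+4\,v\cdot w .
\end{gather*}
Let $^\circ$ denote the trace-free part. For $m\neq2$, the sum $J+Q-\frac m2(T,T)$ is stationary at
\[
x^\circ=-\frac{2K^\circ}{m+1},\qquad \tr x=\frac{4\theta}{m-2},\qquad v=\frac{2mA}{m^2+m+2},\qquad w=-\frac{2v}m .
\]
Together with (\ref{ADM}), this gives the two-derivative Lagrangian
\begin{equation}
R(h)+3(|K|^2-\theta^2)-2\Lambda-\frac{4|K^\circ|^2}{m+1}-\frac{16\,\theta^2}{3(m-2)}+\frac{8m\,|A|^2}{m^2+m+2}. \label{khrono}
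\end{equation}
For $p>0$ the last three terms are $O(1/N)$.

For $p=0$ we have $m=1$ and $\Lambda=0$ for all $N$. Then (\ref{khrono}) equals
\[
R(h)+2|A|^2+|K^\circ|^2+\tfrac{10}3\theta^2 .
\]
Let $n$ be the lapse of $\gamma$, so that $|A|=|\nabla^h\log n|$, and put $\tilde h=n^2h$. Up to a spatial divergence,
\[
n\sqrt{\det h}\,\big(R(h)+2|A|^2\big)=\sqrt{\det\tilde h}\,R(\tilde h).
\]
Every static configuration with flat $\tilde h$ is therefore a critical point, whatever $n$ may be. These fields do not depend on $N$, so restoring $\ell^2(\Omega,\Omega)$ produces a residual $O(1/N)$. The clock equation holds to the same order by diffeomorphism invariance.

Finally, the static vacuum Einstein equations require $\mathrm{Ric}(\tilde h)=2\,d\log n\otimes d\log n$. For flat $\tilde h$ this forces $n$ to be constant. \qed

\end{document}
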